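# Basic subspaces without unconditional expansions and the total property of bounded approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\alpha$ and $\beta$ be two types of bases. Must a subspace of $X^*$ that contains the biorthogonal functionals of an $\alpha$-basis of $X$ also contain those of a $\beta$-basis? Ostrovskii gave a negative answer for the pair (Schauder bases, unconditional bases) in every non-reflexive space with an unconditional basis. We strengthen this theorem in both arguments.

In every non-reflexive space with a basis, $\beta$ can be enlarged to all unconditional expansions of isomorphic embeddings. If the space has an unconditional basis, $\alpha$ can at the same time be reduced to bases whose conditionality constants grow arbitrarily slowly. Outside an explicit exceptional class, which necessarily includes $c_0$, these bases can also be made quasi-greedy.

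For the pair (nonlinear operational bases, linear operational bases) we solve the problem for all separable $X$ such that $X^{**}$ contains $l_1$. The answer is affirmative exactly for $\mathcal L_\infty$-spaces.

---

Spaces are real, subspaces are closed, and bases are Schauder bases. Unexplained terminology is that of [LT].

**1.** Definition 1. A subspace of $X^*$ is (*unconditionally*) *basic* if the biorthogonal functionals of some (unconditional) basis of $X$ lie in it.

For earlier work on basic subspaces see [DK], [O2]. Our starting point is Ostrovskii's theorem [O3, Theorem 1]: if $X$ is non-reflexive and has an unconditional basis, then some basic subspace of $X^*$ is not unconditionally basic.

Definition 2. A subspace $N\subset X^*$ is *u-closed* if, whenever $f_n\in N$ and $\sum|f_n(x)|<\infty$ for all $x\in X$, the functional $x\mapsto\sum f_n(x)$ belongs to $N$.

Let $N$ be u-closed and let $T_n:X\to Z$ be bounded operators with $\operatorname{im}T_n^*\subset N$. If $Tx=\sum T_nx$ converges unconditionally for every $x$, then $\operatorname{im}T^*\subset N$. So if $N\ne X^*$, the operator $T$ is not an isomorphic embedding. In particular, a proper u-closed subspace is not unconditionally basic. Nor can it contain the functionals of an unconditional Schauder frame, of an unconditional Schauder decomposition, or the coordinates of an embedding of $X$ into a space with an unconditional basis.

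Definition 3. For a seminormalized basis $(x_i)$ and a finite set $B\subset\mathbb N$, put $\Pi_Bx=\sum_{i\in B}x_i^*(x)x_i$. The *conditionality constants* are $k_m=\sup_{|B|\le m}\|\Pi_B\|$. The set $B$ is *greedy* for $x$ if $|x_i^*(x)|\ge|x_j^*(x)|$ for all $i\in B$, $j\notin B$. The basis is *quasi-greedy* [KT] if there is a constant $C$ such that $\|\Pi_Bx\|\le C\|x\|$ whenever $B$ is greedy for $x$.

A basis is unconditional exactly when $\sup k_m<\infty$. After renorming, we take every unconditional basis $(e_i)$ to be normalized and 1-unconditional. We write $P_A$ for its coordinate projections, $1_A=\sum_{i\in A}e_i$, and $\|x\|_\infty=\sup|e_i^*(x)|$.

Definition 4. Let $(e_i)$ be an unconditional basis of $U$. For $t>0$, let $D_t$ be the set of vectors of norm at most 1 all of whose non-zero coordinates have modulus at least $t$. Put
$$p_t(g)=\sup\{|g(x)|:x\in D_t\}\qquad(g\in U^*).$$
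The basis is *coarse* if $p_t$ is equivalent to the norm of $U^*$ for some $t\in(0,1]$.

From now on $\omega:\mathbb N\to[1,\infty)$ denotes an arbitrary function tending to infinity.

**Theorem 1.** *Let $X$ be a non-reflexive Banach space with a basis.*

*(a) $X^*$ has a proper u-closed basic subspace $N$.*

*(b) If $X$ has an unconditional basis $(e_i)$, then $N$ can be chosen so that, for every $\omega$, it contains the biorthogonal functionals of a seminormalized basis of $X$ with $k_m=O(\omega(m))$.*

*(c) Unless $(e_i)$ is both shrinking and coarse, the bases in (b) can be chosen quasi-greedy.*

Proof. We rely on the following result, which is proved in Section 2.

**Theorem 2.** *Let $Y$ have a normalized basis $(y_n)$ and let $U$ have an unconditional basis $(e_i)$. Suppose that one of the following holds:*

*(A) $(e_i)$ is not coarse;*

*(B) $(e_i)$ is the unit vector basis of $l_1$;*

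*(C) $(e_i)$ is the unit vector basis of $c_0$.*

*Then for every $\omega$ the space $Y\oplus U$ has a seminormalized basis with $k_m=O(\omega(m))$ whose biorthogonal functionals are finite linear combinations of the $y_n^*$ and $e_i^*$. In cases (A) and (B) this basis is quasi-greedy.*

We also use two theorems of Bessaga and Pełczyński [LT, Section 2.e]. In a space that does not contain $c_0$, a series $\sum f_n$ converges if the sums $\sum_{n\le k}\pm f_n$ are uniformly bounded. If $X^*$ contains $c_0$, then $X$ contains a complemented copy of $l_1$. By the first theorem and the uniform boundedness principle, every subspace of a dual space that does not contain $c_0$ is u-closed.

A finite direct sum of u-closed subspaces is u-closed. Interlacing the bases of finitely many spaces gives a basis of their direct sum, and this preserves both quasi-greediness and the estimate $k_m=O(\omega(m))$.

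Suppose first that $X^*$ contains $c_0$, so that $X\simeq X\oplus l_1\oplus l_1$. Bourgain and Delbaen [BD] constructed a space $E$ that does not contain $c_0$ and satisfies $E^*\simeq l_1$. A space whose dual has a basis has a shrinking basis [JRZ]. Hence $Y=E^*$ has a normalized basis $(y_n)$ with $y_n^*\in E\subset Y^*$. Identify $X$ with $X\oplus Y\oplus l_1$ and put
$$N=X^*\oplus E\oplus l_\infty .$$
This subspace is basic and u-closed. It is proper because $E$ is not reflexive. For (b) and (c), apply case (B) of Theorem 2 to $Y\oplus l_1$ and interlace the resulting basis with $(e_i)$.

Suppose now that $X^*$ does not contain $c_0$. Then all its subspaces are u-closed. Every non-reflexive space with a basis has a non-shrinking basis [Z], and (a) follows.

If $(e_i)$ is an unconditional basis, then $[e_i^*]$ is u-closed and unconditionally basic, so it equals $X^*$. Thus $X$ does not contain $l_1$. By James' theorem $X$ contains $c_0$, and this copy is complemented by Sobczyk's theorem. Identify $X$ with $Y\oplus c_0\oplus X$, where $Y$ is $c_0$ with the summing basis. The biorthogonal functionals of the summing basis lie in $N_0=\{f\in l_1:\sum f_i=0\}$. Put
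$$N=N_0\oplus l_1\oplus X^*.$$
If $(e_i)$ is not coarse, apply case (A) of Theorem 2 to $Y\oplus X$. Otherwise apply case (C) to $Y\oplus c_0$. Interlacing with the unconditional basis of the remaining summand completes the proof.

**Remark.** For reflexive $X$ no proper subspace of $X^*$ is basic, and (b) is false for bounded $\omega$. The argument that gave $[e_i^*]=X^*$ is classical; for a version concerning frames see [Li]. The idea of replacing $c_0$ by another predual of $l_1$ comes from [O3], where a space of continuous functions on a countable ordinal is used.

The exception in (c) is narrow, as the next statement shows.

**Proposition.** *Let $(e_i)$ be a shrinking coarse unconditional basis of $U$.*

*(i) Every subsequence of $(e_i)$ has a subsequence equivalent to the unit vector basis of $c_0$.*

*(ii) If $U^*$ has finite cotype, then $(e_i)$ itself is equivalent to that basis.*

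Proof. Take $t$ as in Definition 4, and let $\mathcal F$ be the family of finite sets $B$ with $\|1_B\|\le1/t$. This family is hereditary and contains the support of every element of $D_t$. Therefore
$$|||g|||:=\sup_{B\in\mathcal F}\sum_{i\in B}|g(e_i)|$$
satisfies $p_t(g)\le|||g|||\le\|g\|/t$, and is an equivalent norm on $U^*$.

(i) The hypotheses pass to subsequences, so it suffices to find one $c_0$-subsequence. Suppose there is none. Let $\Omega$ be the compact set of those $\sigma\in\{-1,0,1\}^{\mathbb N}$ for which all finite subsets of $\operatorname{supp}\sigma$ belong to $\mathcal F$. Every $\sigma\in\Omega$ is finitely supported, so $\Omega$ is countable.

Since finitely supported functionals are dense in $U^*$, the map $g\mapsto(\sigma\mapsto\sum\sigma_ig(e_i))$ embeds $U^*$ into $C(\Omega)$. Every infinite-dimensional subspace of $C(\Omega)$ contains $c_0$ [PSe]. But a separable dual space does not contain $c_0$, a contradiction.

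(ii) Let $g$ be finitely supported. Choose $B_1,B_2,\ldots\in\mathcal F$ successively, so that $B_k$ maximizes $s_k=\sum_{i\in B_k}|g(e_i)|$ among the sets disjoint from its predecessors. The sequence $(s_k)$ is non-increasing, and $\sum s_k=\sum|g(e_i)|$.

The restrictions of $g$ to $B_k$ and to $\bigcup_{j\ge k}B_j$ both have $|||\cdot|||$-norm $s_k$. So if $s_{k+m}>s_k/2$, the restrictions of $g$ to $B_k,\ldots,B_{k+m}$ span a space 2-isomorphic to $l_\infty^{m+1}$ in this norm. By finite cotype there is an $m$, independent of $g$ and $k$, for which this is impossible. Hence
$$\sum|g(e_i)|\le2ms_1=2m|||g|||.$$
Thus $(e_i^*)$ is equivalent to the unit vector basis of $l_1$, which gives (ii).

Recall that $(e_i)$ is *democratic* if $\|1_A\|\le C\|1_B\|$ whenever $|A|=|B|$. Symmetric and subsymmetric bases are democratic.

**Corollary 1.** *Let $X$ have an unconditional basis $(e_i)$. Assume at least one of the following:*

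- *$(e_i)$ is democratic;*
- *$X^*$ has finite cotype;*
- *$X$ contains $l_1$;*
- *some subsequence of $(e_i)$ has no $c_0$-subsequence.*

*Then $X$ has a quasi-greedy basis $(x_i)$ such that $[x_i^*]$ is not unconditionally basic if and only if $X$ is neither reflexive nor isomorphic to $c_0$.*

Proof. Let $X$ be non-reflexive and not isomorphic to $c_0$. A democratic unconditional basis with a $c_0$-subsequence is equivalent to the unit vector basis of $c_0$, and a space containing $l_1$ has no shrinking basis. By the Proposition, each of the four assumptions therefore excludes the exception in Theorem 1(c).

Conversely, $[x_i^*]=X^*$ if $X$ is reflexive, and all quasi-greedy bases of $c_0$ are unconditional [DKK, Section 8].

**Remark.** We do not know whether $c_0$ is the only non-reflexive space with an unconditional basis for which the conclusion of Theorem 1(c) fails.

**2.** Our proof of Theorem 2 develops the method of Dilworth, Kalton and Kutzarova [DKK]. In its known forms this method uses a complemented subspace with a symmetric or subsymmetric basis. See [AADK], and see [AABB] for bases with prescribed growth of $k_m$. Symmetry provides a bounded averaging projection onto an infinite block sequence. Cases (B) and (C) are variants of that construction.

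The new case is (A), where no such projection is given. We use instead finite-dimensional projections of ranks $1,2,3,\ldots$. The $n$-th block of the new basis spans the $n-1$ directions left over by the preceding block, together with $y_n$, and leaves over $n$ new directions. The projections then cancel in a telescoping sum, so their sum need not be bounded.

Proof of Theorem 2. We begin with the finite-dimensional projections.

**Lemma 1.** *In each of the cases (A), (B), (C) there are $p\in[1,\infty]$ and $C<\infty$ with the following property. For all integers $n\ge1$, $r\ge0$ and all $\varepsilon\in(0,1)$, there are an interval $A=\{r+1,\ldots,r'\}$ and operators $J:l_p^n\to P_AU$, $Q:U\to l_p^n$ such that*
$$QJ=I,\qquad Q=QP_A,\qquad\|J\|,\|Q\|\le C,$$
*and*
$$\|Ja\|_\infty\le\varepsilon\|a\|\quad(a\in l_p^n)\qquad\text{in cases (A), (B)};\tag{1}$$
$$\|Qe_i\|\le\varepsilon\quad(i\in\mathbb N)\qquad\text{in cases (A), (C)};\tag{2}$$
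$$\|Qx\|\le\varepsilon\quad(x\in D_\varepsilon)\qquad\text{in case (A)}.\tag{3}$$

Proof. Denote the unit vectors of $l_p^n$ by $b_1,\ldots,b_n$. In cases (B) and (C), let $A$ be the union of $n$ consecutive intervals $I_k$ of length $l\ge1/\varepsilon$. In case (B) take $p=1$ and $Jb_k=l^{-1}1_{I_k}$, and let $Q$ sum the coordinates over each $I_k$. In case (C) take $p=\infty$ and $Jb_k=1_{I_k}$, and let $Q$ average them.

Consider case (A). Here (2) follows from (3), since $e_i\in D_\varepsilon$.

The $p_t$ are lattice seminorms on $U^*$, and $|g(e_i)|\le p_t(g)\le\|g\|$ for $t\le1$. Given $s$ and $t$, there is a $g$ of norm one with $p_t(g)$ as small as we wish. If $p_t(g)<1/(2s)$, then the restriction of $g$ to some finite interval beyond $s$ has norm greater than $1/2$. Consequently there is a normalized block sequence $(h_j)$ of $(e_i^*)$ with $p_{1/j}(h_j)\le1/j$.

Let $\mathcal U$ be a free ultrafilter on $\mathbb N$. In the Banach lattice $L=(U^*)_{\mathcal U}$ consider the closed ideal
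$$\mathcal I=\{(g_j):\ \lim_{\mathcal U}p_t(g_j)=0\text{ for every }t>0\}.$$
It contains the disjoint normalized elements $(h_{j+k})_j$, $k=0,1,\ldots$, so it is infinite-dimensional.

Every infinite-dimensional Banach lattice contains uniformly complemented uniform copies of the spaces $l_q^n$ for some $q\in[1,\infty]$ [JT]. So there are $q$ and $C_0$ such that, for every $n$, there are operators $G:l_q^n\to\mathcal I$ and $R:\mathcal I\to l_q^n$ with
$$RG=I,\qquad\|G\|\le1,\qquad\|R\|\le C_0.$$
Let $p$ be the exponent conjugate to $q$.

The annihilator $\mathcal I^\perp$ is a projection band in $L^*$. Extending a functional from $\mathcal I$ to $L$ and removing its component in $\mathcal I^\perp$ defines a linear extension operator $\mathcal I^*\to L^*$ of norm one. Composing it with $R^*$, we obtain $S:l_p^n\to L^*$ with $\|S\|\le C_0$ and $\langle Sa,Gb\rangle=\langle a,b\rangle$.

By the local duality of ultraproducts [H, Theorem 7.3], a finite-dimensional subspace of $L^*$ can be mapped almost isometrically into $(U^{**})_{\mathcal U}$ without changing its action on a given finite-dimensional subspace of $L$. We may therefore assume that $S$ takes values in $(U^{**})_{\mathcal U}$ and that $\|S\|<2C_0$.

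Represent $G$ and $S$ by sequences of operators $G_j:l_q^n\to U^*$ and $S_j:l_p^n\to U^{**}$. Define $Q_j:U\to l_p^n$ by $Q_j^*=G_j$. The principle of local reflexivity gives $J_j:l_p^n\to U$ with $\|J_j\|\le(1+1/j)\|S_j\|$ and $\langle G_jb,J_ja\rangle=\langle S_ja,G_jb\rangle$. With limits taken along $\mathcal U$, we have
$$\lim\|Q_j\|\le1,\quad\lim\|J_j\|<2C_0,\quad\lim Q_jJ_j=I,\quad\lim\sup_{x\in D_t}\|Q_jx\|=0\ \ (t>0).\tag{4}$$

It remains to remove the large coordinates of $J_j$. Put $\eta=\varepsilon/(2n)$ and
$$\Gamma_j=\{1,\ldots,r\}\cup\{i:\ |e_i^*(J_jb_k)|\ge\eta\text{ for some }k\}.$$
If $\|J_j\|\le2C_0$, then $\|1_{\Gamma_j}\|\le\kappa:=r+2nC_0/\eta$. For $\|x\|\le1$, the vector $P_{\Gamma_j}x$ is a convex combination of the vectors $\sum_{i\in\Gamma_j}\pm e_i$, which lie in $\kappa D_{1/\kappa}$. So (4) gives $\lim\|Q_jP_{\Gamma_j}\|=0$.

Fix $j$ such that $\|Q_j\|\le2$, $\|J_j\|\le2C_0$, the operator $Q_j$ satisfies (3), and $\|Q_j(I-P_{\Gamma_j})J_j-I\|<1/2$. For large $r'$, the operator $T=Q_jP_{A\setminus\Gamma_j}J_j$ also satisfies $\|T-I\|<1/2$. Put
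$$Q=Q_jP_A,\qquad J=P_{A\setminus\Gamma_j}J_jT^{-1},\qquad C=4C_0.$$
Then $QJ=I$ and $\|Ja\|_\infty\le n\eta\|T^{-1}a\|\le\varepsilon\|a\|$. Condition (3) holds because $P_AD_\varepsilon\subset D_\varepsilon$. This proves the lemma.

*The basis.* Give $Y\oplus U$ the sum norm, and extend operators defined on one summand by zero on the other. Starting from $r_0=0$, apply Lemma 1 successively with $r=r_{n-1}$ and with numbers $\varepsilon_n$ specified below. This gives intervals $A_n=\{r_{n-1}+1,\ldots,r_n\}$ and operators $J_n$, $Q_n$ associated with $l_p^n$. Put $l_p^0=\{0\}$ and $J_0=Q_0=0$.

Define $V_n:l_p^n\to Y\oplus U$ and $L_n:Y\oplus U\to l_p^n$ by
$$V_n(a_1,\ldots,a_n)=J_{n-1}(a_1,\ldots,a_{n-1})+a_ny_n,\qquad L_nx=(Q_{n-1}x,\ y_n^*(x)).$$
Define $W_n:P_{A_n}U\to Y\oplus U$ and $R_n:Y\oplus U\to P_{A_n}U$ by
$$W_n=I+(V_n-J_n)Q_n,\qquad R_n=(P_{A_n}-J_nQ_n)+J_nL_n.$$

The operator $W_n$ fixes $F_n:=P_{A_n}U\cap\ker Q_n$ and takes $J_na$ to $V_na$. All the operators $Q_k$ and $L_k$ vanish on $F_n$. Moreover $(P_{A_k}-J_kQ_k)V_n=0$ and $L_kV_n=\delta_{kn}I$. Hence $R_kW_n=\delta_{kn}I$, and
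$$x_i=W_ne_i,\qquad x_i^*=e_i^*R_n\qquad(i\in A_n)$$
is a biorthogonal system. Its functionals have the required form. Next,
$$W_nR_n=P_{A_n}-J_nQ_n+V_nL_n=P_{A_n}+y_n^*\otimes y_n-J_nQ_n+J_{n-1}Q_{n-1},$$
and therefore
$$\Sigma_\nu:=\sum_{n\le\nu}W_nR_n=\sum_{n\le\nu}(P_{A_n}+y_n^*\otimes y_n)-J_\nu Q_\nu .$$

For every $x$ we have $P_{A_n}x\to0$ and $y_n^*(x)\to0$. Hence $Q_nx\to0$, $R_nx\to0$ and $\Sigma_\nu x\to x$. Let $K\ge1$ bound the norms of all the operators $V_n-J_n$, $L_n-Q_n$, $W_n$, $R_n$, $\Sigma_n$. A partial sum of $\sum x_i^*(x)x_i$ that ends in $A_n$ differs from $\Sigma_{n-1}x$ by at most $K\|R_nx\|$. Thus $(x_i)$ is a basis, and $K^{-1}\le\|x_i\|\le K$.

The constant $K$ can be chosen to depend only on $C$ and on the basis $(y_n)$, so it is available before the $\varepsilon_n$ are selected. Choose integers $m_n\ge1$ such that $\omega(m)\ge n$ for all $m>m_n$, and take
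$$\varepsilon_n=\frac{2^{-n}}{Km_n(r_{n-1}+1)}.$$

*A common estimate.* Let $\|x\|\le1$ and let $B$ be finite. Write $R_nx=P_{A_n}x+d_n$, where $d_n=J_n(L_n-Q_n)x$. By (1),
$$\|d_n\|_\infty\le K\varepsilon_n\qquad\text{in cases (A), (B)}.\tag{5}$$
Given $\nu$, put $B'=\{i\in B:i>r_\nu\}$ and
$$z=\sum_{i\in B'}x_i^*(x)e_i=P_{B'}x+\sum_{n>\nu}P_Bd_n.$$
Then $\|z\|_\infty\le K$, and the definition of $W_n$ gives
$$\|\Pi_{B'}x\|\le\|z\|+K\sum_{n>\nu}\|Q_nz\|.\tag{6}$$
In case (B), the norm of $l_1$ is additive on disjoint vectors, so
$$\sum_n\|Q_nz\|\le C\|z\|.\tag{7}$$

*Conditionality constants.* Let $|B|\le m$, and let $\nu$ be the integer part of $\omega(m)$. The first $\nu$ blocks contribute at most $K^2\omega(m)$ to $\|\Pi_Bx\|$. For $n>\nu$ we have $\omega(m)<n$, hence $m\le m_n$.

In cases (A) and (B), (5) gives $\|P_Bd_n\|\le2^{-n}$ for $n>\nu$, so $\|z\|\le2$. In case (C), $\|z\|=\|z\|_\infty\le K$. In cases (A) and (C), (2) gives $\|Q_nz\|\le m_nK\varepsilon_n\le2^{-n}$ for $n>\nu$. In case (B) we use (7). So in all cases the right side of (6) is bounded independently of $x$, $B$ and $m$, and $k_m=O(\omega(m))$.

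*Quasi-greediness.* Assume (A) or (B). Let $B\neq\emptyset$ be greedy for $x$, and put $t=\min_{i\in B}|x_i^*(x)|$. If $t=0$, then $\Pi_Bx=x$. Otherwise let $\nu$ be the least integer with $r_\nu>1/t$.

The part of $\Pi_Bx$ with indices at most $r_{\nu-1}$ is obtained from $\Sigma_{\nu-1}x$ by deleting at most $1/t$ terms, each of norm at most $Kt$. Its norm is therefore at most $2K$. The part with indices in $A_\nu$ has norm at most $K^2$.

For $n>\nu$ we have $r_{n-1}>1/t$, whence $K\varepsilon_n\le t/2$. By (5), for every $i\in B'$,
$$|x_i^*(x)-e_i^*(x)|\le t/2\le|x_i^*(x)|/2 .$$
So $|x_i^*(x)|\le2|e_i^*(x)|$ for $i\in B'$, and unconditionality gives $\|z\|\le2$. In case (B), (6) and (7) now bound $\|\Pi_{B'}x\|$. In case (A), $z/2\in D_{t/2}\subset D_{\varepsilon_n}$ for $n>\nu$. Then (3) gives $\|Q_nz\|\le2\varepsilon_n$, and (6) gives $\|\Pi_{B'}x\|\le2+2K$. This completes the proof of Theorem 2.

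**Remark.** Since $y_n=W_nJ_nb_n$, the sequence $(y_n)$ is a block sequence of the new basis. It follows that *every infinite-dimensional reflexive space with an unconditional basis has a conditional quasi-greedy basis*. Indeed, split the basis into two infinite parts, spanning $Y$ and $U$. The space $Y$ has a conditional basis [PSi], and the basis of $U$ is not coarse by the Proposition.

**3.** Definition 5. A subspace $M\subset X^*$ is *norming* if $x\mapsto\sup\{|f(x)|:f\in M,\ \|f\|\le1\}$ is an equivalent norm on $X$. It is *quasibasic* if there are finite rank operators $v_n:X\to X$ such that
$$v_nx\to x\quad(x\in X),\qquad\operatorname{im}v_n^*\subset M\quad(n\in\mathbb N).\tag{8}$$
The space $X$ has the *total property of bounded approximation* (TPBA) if all norming subspaces of $X^*$ are quasibasic.

For separable $X$, norming subspaces correspond to nonlinear operational bases and quasibasic subspaces to linear ones; see [O3] for this and for the history of the TPBA. Vakher and Plichko [VP] proved that separable $\mathcal L_\infty$-spaces have the TPBA. Criteria and examples of its failure are given in [O3]. We know the related papers [G], [O1], [V] only through [O3], and they may contain particular instances of the following converse to the theorem of [VP].

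**Theorem 3.** *Let $X$ be separable and let $X^{**}$ contain $l_1$. Then $X$ has the TPBA if and only if $X$ is an $\mathcal L_\infty$-space. If $X$ is not an $\mathcal L_\infty$-space, there is a norming subspace $M\subset X^*$ for which (8) cannot be satisfied by bounded operators of any rank.*

Proof. In view of [VP], only the last assertion needs proof. We assume the following condition and show that $X$ is an $\mathcal L_\infty$-space:

(R) *for every norming $M\subset X^*$ there are bounded operators satisfying (8).*

Call a subspace $H\subset X^{**}$ *admissible* if it is weak$^*$ closed and there is $\delta>0$ such that $\operatorname{dist}(h,X)\ge\delta\|h\|$ for all $h\in H$. By Dixmier's theorem [D], the admissible subspaces are exactly the annihilators of norming subspaces.

The next lemma uses graphs of operators, as in [O3, Theorems 3 and 4]. Its uniformity argument is of the kind used for extensible spaces in [MoP].

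**Lemma 2.** *Let $X$ satisfy (R) and let $H$ be admissible. There are a subspace $H'$ of finite codimension in $H$ and a constant $\lambda$ with the following property. Every operator $u:F\to X$, where $F\subset H'$ is finite-dimensional, extends to an operator $X^{**}\to X^{**}$ of norm at most $\lambda\|u\|$.*

Proof. Let $G=M^\perp$ be any admissible subspace, with constant $\delta$, and let $(v_n)$ satisfy (8). The $v_n$ are uniformly bounded. The pointwise weak$^*$ limit of $(v_n^{**})$ along a free ultrafilter is an operator $\Phi_G:X^{**}\to X^{**}$ which is the identity on $X$ and vanishes on $G$.

Let $\mathcal K(G)$ be the norm closure of the space of weak$^*$ continuous finite rank operators $G\to X$. For $T\in\mathcal K(G)$ put $G_T=\{g-Tg:g\in G\}$. We have
$$\|g-Tg\|\ge\operatorname{dist}(g-Tg,X)\ge\delta\|g\|\ge\frac{\delta}{1+\|T\|}\|g-Tg\|.$$
Hence the unit ball of $G_T$ is the intersection of the unit ball of $X^{**}$ with $\{g-Tg:g\in G,\ \|g\|\le1/\delta\}$. The latter set is weak$^*$ compact, since $T$ is weak$^*$-to-norm continuous on bounded sets. By the Krein–Šmulian theorem $G_T$ is weak$^*$ closed, and so it is admissible.

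For $g\in G$ we have $\Phi_{G_T}g=\Phi_{G_T}Tg=Tg$. Thus restriction to $G$ maps the Banach space of all operators $S$ on $X^{**}$ with $S|_G\in\mathcal K(G)$ onto $\mathcal K(G)$. By the open mapping theorem, there is $\lambda_G$ such that every $T\in\mathcal K(G)$ has an extension $X^{**}\to X^{**}$ of norm at most $\lambda_G\|T\|$.

Suppose the lemma is false, and put $H_0=H$. Given $H_{n-1}$, choose a finite-dimensional $F_n\subset H_{n-1}$ and an operator $u_n:F_n\to X$ of norm one with no extension of norm at most $n$. Choose a finite subset of the unit sphere of $X^*$ which norms $F_1+\dots+F_n$ up to a factor 2. Let $H_n$ be its annihilator in $H_{n-1}$.

The subspaces $G_n=F_1+\dots+F_n+H_n$ are weak$^*$ closed and decreasing. The projection $\pi_n$ of $G_n$ onto $F_1+\dots+F_n$ along $H_n$ has norm at most 2. It is weak$^*$ continuous, because its kernel is weak$^*$ closed and of finite codimension. Put $\pi_0=0$.

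The subspace $G=\bigcap G_n$ is admissible and contains every $F_n$. On $G$, the operator $\pi_n-\pi_{n-1}$ is a projection onto $F_n$. So $u_n(\pi_n-\pi_{n-1})$ belongs to $\mathcal K(G)$, extends $u_n$, and has norm at most 4. For $n>4\lambda_G$ this contradicts the choice of $u_n$, and the lemma follows.

The next argument is essentially that of Castillo and Plichko [CP].

**Lemma 3.** *If the subspace $H'$ of Lemma 2 contains the spaces $l_1^k$ uniformly, then $X^{**}$ is injective and $X$ is an $\mathcal L_\infty$-space.*

Proof. There is $\mu$ such that, for every $k$, each operator $u$ from a subspace of $l_1^k$ into $X$ has an extension $l_1^k\to X^{**}$ of norm at most $\mu\|u\|$.

Embed $X$ isometrically in $l_\infty$. Let $Z\subset l_\infty$ be finite-dimensional and put $F=Z\cap X$. By lifting a finite net of the unit ball of $Z/F$, choose $\rho:l_1^k\to Z$ with $\|\rho\|\le1$ such that each $z\in Z$ can be written as
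$$z=f+\rho a,\qquad f\in F,\quad\|a\|\le2\|z\|.$$
In this representation $\|f\|\le3\|z\|$.

The operator $\rho$ maps $\rho^{-1}(F)$ into $X$. Extend this restriction to $V:l_1^k\to X^{**}$ with $\|V\|\le\mu$, and set
$$T_Z(f+\rho a)=f+Va.$$
This is well defined: if $f+\rho a=0$, then $a\in\rho^{-1}(F)$ and $Va=-f$. The operator $T_Z$ is the identity on $F$, and $\|T_Z\|\le3+2\mu$.

A pointwise weak$^*$ cluster point of the net $(T_Z)$ is an operator $T:l_\infty\to X^{**}$ which is the identity on $X$. Composing $T^{**}$ with the canonical projection $X^{****}\to X^{**}$ shows that $X^{**}$ is complemented in the injective space $l_\infty^{**}$. Thus $X^{**}$ is injective. A space with injective bidual is an $\mathcal L_\infty$-space [LR].

**Lemma 4.** *If $X$ is separable and $X^{**}$ contains $l_1$, then some admissible subspace contains $l_1$.*

Proof. Suppose that $X$ has a subspace $Y\simeq l_1$. The decomposition $l_1^{**}=l_1\oplus c_0^\perp$ gives $Y^{\perp\perp}=Y\oplus H$, where $H$ is weak$^*$ closed and contains $l_1$. For $h\in H$ and $x\in X$, the Hahn–Banach theorem gives $\operatorname{dist}(x,Y)\le\|x-h\|$. Hence $\operatorname{dist}(h,Y)\le2\operatorname{dist}(h,X)$, and $H$ is admissible.

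Suppose that $X$ does not contain $l_1$. By the Odell–Rosenthal theorem [OR], every bounded sequence in $X^{**}$ has a weak$^*$ convergent subsequence. Apply this to a sequence equivalent to the unit vector basis of $l_1$, and take differences of disjoint consecutive pairs. We obtain a weak$^*$ null sequence $(h_n)$ equivalent to that basis.

The subspace $H_k=[h_n]_{n\ge k}$ is the range of the adjoint of the operator $X^*\to c_0$, $f\mapsto(h_n(f))_{n\ge k}$. Being norm closed, this range is weak$^*$ closed. If no $H_k$ were admissible, there would be a normalized block sequence of $(h_n)$ whose distances to $X$ tend to zero as fast as we wish. A small perturbation would then put a copy of $l_1$ into $X$. So some $H_k$ is admissible.

To finish the proof of Theorem 3, take $H$ from Lemma 4 and $H'$ from Lemma 2. Since $H'$ has finite codimension in $H$, it contains $l_1$, and Lemma 3 applies.

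**Corollary 2.** *A Banach space with an unconditional basis has the TPBA if and only if it is reflexive or isomorphic to $c_0$.*

Proof. In the reflexive case the only norming subspace is $X^*$, which is basic. A non-reflexive space with an unconditional basis contains $c_0$ or $l_1$, so its bidual contains $l_1$ and Theorem 3 applies. Up to isomorphism, $c_0$ is the only infinite-dimensional $\mathcal L_\infty$-space with an unconditional basis [LP].

**Remarks.** 1. The bidual of an infinite-dimensional $\mathcal L_\infty$-space contains $l_\infty$. So a separable infinite-dimensional space is an $\mathcal L_\infty$-space if and only if it has the TPBA and its bidual contains $l_1$.

2. In Theorem 3 one cannot replace $X^{**}$ by $X^{***}$. Take $X$ with a basis and with $X^{**}/X\simeq c_0$ [L]. All norming subspaces of $X^*$ have finite codimension [DJ], so $X$ has the TPBA [O3, Section 4]. The space $X^{***}$ contains $l_1$. But $X^{**}$ is separable, so $X$ is not an $\mathcal L_\infty$-space.

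**4.** Both examples of spaces without the TPBA constructed in [O3] satisfy $X^{**}=X\oplus l_p$ with $1<p<\infty$, $p\ne2$. The proofs there use, in addition, a complemented copy of $l_p$ or $l_2$ in $X$. Lemma 2 shows that no such information about $X$ is needed.

**Theorem 4.** *Let $X$ be a separable space with the TPBA. Suppose that $X^{**}=X\oplus H$ with $H$ weak$^*$ closed, as is the case when $X$ is a dual space or has a reflexive complement in $X^{**}$. Then $H$ has type $p$ for every $p<2$ and cotype $q$ for every $q>2$.*

Proof. We may assume that $\dim H=\infty$. The subspace $H$ is admissible, so Lemma 2 provides $H'$ and $\lambda$. Let $P$ be a projection of $X^{**}$ onto $H'$.

Let $F\subset H'$ be finite-dimensional and let $u:F\to H'$ be an operator. By local reflexivity, $u$ is the pointwise weak$^*$ limit of a net of operators $F\to X$ of norm at most $2\|u\|$. Extend them by Lemma 2, take a pointwise weak$^*$ cluster point, and compose it with $P$. This gives an extension $H'\to H'$ of $u$ of norm at most $2\lambda\|P\|\,\|u\|$.

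By the Castillo–Plichko dichotomy ([CP]; see also [CFM, Section 3]), a space with this uniform extension property either is an $\mathcal L_\infty$-space, or has type $p$ for all $p<2$ and cotype $q$ for all $q>2$.

In the first case $H'$ contains the spaces $l_1^k$ uniformly. By Lemma 3 the space $X^{**}$ is injective, and so is its complemented subspace $X$. This is impossible for a separable infinite-dimensional space. So the second case holds, and it passes from $H'$ to $H$.

**Remark.** Menikhes and Plichko [MP] proved that, for separable $X$ with the bounded approximation property, a norming subspace $M$ is quasibasic whenever $M^\perp$ has a complement containing $X$. Hence such a space has the TPBA if $X^{**}/X$ is isomorphic to a Hilbert space. We do not know whether the space $H$ in Theorem 4 must be isomorphic to a Hilbert space.
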